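\documentclass[a4paper,oneside,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{ltheorem}{Theorem}
\renewcommand{\theltheorem}{\Alph{ltheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Df}{\mathsf{D}}
\newcommand{\per}{\mathsf{P}}
\newcommand{\Mx}{\mathcal{M}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\Qq}{\mathcal{Q}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}
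\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}

\title{Pointwise cancellative sparse domination in several parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that multiparameter martingale transforms, Haar shifts and smooth product singular integrals, including the double Hilbert transform, are pointwise dominated by averages of sparse operators over rectangles. The coefficients are percentiles of a cancellative strong maximal function of the input, and the number of parameters is arbitrary. This addresses a problem raised by Conde-Alonso, Lorist and Rey. We also show that, unlike in one parameter, the maximal function cannot be localized to the rectangles of the sparse family. The main tool is an energy inequality for product martingales that are bounded only where a given set is dense. As a consequence, our operators map $H^1(w)$ to $L^1(w)$ with a norm that is linear in the rectangular $A_q$ characteristic of $w$, which is sharp.
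\end{abstract}

\maketitle

\section*{Introduction}

A sparse bound replaces a singular operator by a positive one, built from averages over cubes that barely overlap. For a Calder\'on--Zygmund operator it takes the form
\begin{equation}\label{eq:size}\tag{Size}
|Tf|\lesssim\sum_{Q\in\Ss}\av{|f|}_Q\ind_Q,\qquad \av{f}_Q:=\frac1{|Q|}\int_Qf,
\end{equation}
and it has become the usual route to sharp weighted inequalities \cite{Ler13,CR16,Lac17,LN19}. The family $\Ss$ is selected by stopping times, which rely on dyadic cubes being either nested or disjoint. Rectangles do not have this property, and it has been a persistent problem to determine what survives for operators such as the double Hilbert transform. The direct analogue of \eqref{eq:size} is false. This was shown for the strong maximal function in \cite{BCOR19}, and recently for the double Hilbert transform in \cite{Hu26}. In the positive direction, Barron and Pipher \cite{BP17} bounded $\langle Tf,g\rangle$ by a sparse form that involves square functions of both $f$ and $g$.

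Conde-Alonso, Lorist and Rey \cite{CLR26} introduced sparse bounds of a different type, which see the cancellation of $f$ and therefore reach Hardy spaces; see also \cite{DiP26}. For $u\geq0$ and $0<r<1$, consider the percentile
\[
\per^r_Q(u):=\inf\big\{t\geq0:\ |\{x\in Q:u(x)>t\}|\leq r|Q|\big\}.
\]
They proved that one-parameter martingale transforms and Haar shifts satisfy
\begin{equation}\label{eq:local}\tag{Local}
|Tf|\lesssim\sum_{Q\in\Ss}\per^r_Q(\Mx_Qf)\ind_Q,
\end{equation}
where $\Mx_Qf(x)$ is the supremum of $|\av f_{Q'}|$ over dyadic $Q'$ with $x\in Q'\subseteq Q$. A similar bound, with a smooth maximal function, holds for Calder\'on--Zygmund operators. They also obtained a percentile bound for the strong maximal function, and proposed to look for sparse estimates of this kind for multiscale multiparameter operators, naming the double Hilbert transform. We prove such estimates here, and we show that they cannot have the form \eqref{eq:local}.

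Write $\R^d=\R^{d_1}\times\dots\times\R^{d_n}$. A \emph{rectangle} is a product of $n$ cubes, $\D$ is the family of dyadic rectangles, and $M$ is the strong maximal operator. A family $\Ss$ of rectangles is $\eta$-sparse if there are pairwise disjoint sets $E_R\subseteq R$, $R\in\Ss$, with $|E_R|\geq\eta|R|$. By an \emph{averaged $\eta$-sparse operator} we mean a finite convex combination
\[
\Cc^ru=\sum_mt_m\sum_{R\in\Ss_m}\per^r_R(u)\ind_R,\qquad t_m\geq0,\quad\sum_mt_m=1,
\]
where each $\Ss_m$ is finite and $\eta$-sparse. Our first result is dyadic, and it involves the cancellative strong maximal function
\begin{equation}\tag{MaxR}
\Mx_\D f(x):=\sup_{x\in R\in\D}|\av f_R|.
\end{equation}
The operators are defined precisely in the body of the paper.

\begin{ltheorem}\label{th:A}
Let $T$ be an $n$-parameter martingale transform or cancellative Haar shift with finitely many terms. There is $r\in(0,1)$ such that, for every $f\in L^2(\R^d)$ and $\eta\in(0,1)$, some averaged $\eta$-sparse operator over dyadic rectangles satisfies
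\[
|Tf(x)|\lesssim\Cc^r(\Mx_\D f)(x),\qquad\text{a.e. }x\in\R^d.
\]
The number $r$ depends only on $d$ and the complexity of $T$, and the implicit constant only on these and $\eta$.
\end{ltheorem}

In the Euclidean setting we test $f$ against smooth bumps. For an integer $s\geq1$ and a rectangle $R=Q_1\times\dots\times Q_n$, let $\mathcal F_s(R)$ consist of the products $\varphi_1\otimes\dots\otimes\varphi_n$ in which $\varphi_i\in C^s$ is supported in $\overline{Q_i}$ and $|\partial^\alpha\varphi_i|\leq\ell(Q_i)^{-|\alpha|}$ for all derivatives of order at most $s$. Set
\[
\Mx^sf(x):=\sup_{R\ni x}\ \sup_{\varphi\in\mathcal F_s(R)}\frac1{|R|}\Big|\int f\varphi\Big|.
\]
For $s$ large, $\|\Mx^sf\|_{L^p}$ is a quasi-norm of the product Hardy space $H^p$. The operators in the next theorem are those of Definition \ref{def:T}. They include the multiple Hilbert transform, tensor products of Riesz transforms, and all smooth product multipliers of Marcinkiewicz type.

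\begin{ltheorem}\label{th:B}
Let $s\geq1$ be an integer and $\eta\in(0,1)$, and let $T$ be a product singular integral of order $A\geq A(d,s)$. There is $r\in(0,1)$, depending only on $d$, for which the following hold.
\begin{enumerate}
\item[(i)] For every Schwartz function $f$ and every rectangle $R_0$, some averaged $\eta$-sparse operator satisfies
\[
|Tf(x)|\lesssim\Cc^r(\Mx^sf)(x),\qquad\text{a.e. }x\in R_0.
\]
\item[(ii)] For all $f\in L^2(\R^d)$ and $g\in L^\infty_c(\R^d)$, there is an $\eta$-sparse family $\Ss$ such that
\[
|\langle Tf,g\rangle|\lesssim\sum_{R\in\Ss}\per^r_R(\Mx^sf)\av{|g|}_R|R|.
\]
\end{enumerate}
The implicit constants depend only on $d$, $s$, $\eta$ and $T$.
\end{ltheorem}

We know of no earlier pointwise sparse bound for a multiparameter singular integral. Theorems \ref{th:A} and \ref{th:B} differ from \eqref{eq:local} in two ways. The pointwise bound uses an average of sparse families; we do not know whether one family suffices, and this makes no difference in our applications. More importantly, the maximal function is not restricted to subrectangles of $R$. This second difference is unavoidable. For $R\in\D$, let $\Mx_Rf$ be defined as $\Mx_\D f$, using only dyadic subrectangles of $R$.

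\begin{ltheorem}\label{th:C}
Let $n=2$ and $d_1=d_2=1$. Given $r,\eta\in(0,1)$ and $C>0$, there are a martingale transform $T$ with finitely many terms and nonnegative $f,g\in L^\infty_c(\R^2)$ such that every $\eta$-sparse $\Ss\subseteq\D$ satisfies
\[
|\langle Tf,g\rangle|>C\sum_{R\in\Ss}\per^r_R(\Mx_Rf)\,\per^r_R(\Mx_Rg)\,|R|.
\]
\end{ltheorem}

Since $\av g_R\leq\per^r_R(\Mx_Rg)$, the biparameter version of \eqref{eq:local} fails, even for averages of sparse families and even in bilinear form.

Our substitute for stopping times is an energy inequality, Proposition \ref{prop:energy}. It says that if a product martingale is bounded on the rectangles in which a set $F$ has density above $\delta$, then its energy on the rectangles of any larger density is $O(|F|)$. Cutting off with the averages of $\ind_F$ is a classical idea, used by Gundy and Stein \cite{GS79}, Brossard \cite{Bro80} and Merryfield \cite{Mer85} to compare square and maximal functions; see \cite{Che26} for recent work. We need a version with arbitrary density thresholds and any number of parameters. It allows us to choose $F$ so that a single rectangle detects both that the maximal function of $f$ is large and that the average of $g$ is small. To pass to Euclidean operators, we realize spline averages as martingales of a random walk.

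\medskip

Quantitative weighted theory in several parameters is much less understood than in one. Let
\[
[w]_{A_q}:=\sup_R\av w_R\av{w^{-1/(q-1)}}_R^{q-1},
\]
with the supremum over all rectangles. Iterating one-parameter estimates costs a power of $[w]_{A_q}$ for each parameter. Lerner \cite{Ler26} has shown that even $M$ fails the linear bound on $L^2(w)$; see \cite{OR26} for upper bounds. At the Hardy space endpoint, our results show that the additional parameters cost nothing.

\begin{ltheorem}\label{th:D}
Let $(T,\Mx)$ be $(T,\Mx_\D)$ as in Theorem \ref{th:A} or $(T,\Mx^s)$ as in Theorem \ref{th:B}, and let $f\in L^2(\R^d)$. For $1<q<\infty$, $w\in A_q$ and $0<p\leq1$,
\begin{equation}\label{eq:Aq}\tag{Weight}
\|Tf\|_{L^p(w)}\lesssim_{p,q}[w]_{A_q}^{1+n(\frac1p-1)}\,\|\Mx f\|_{L^p(w)}.
\end{equation}
In particular, the bound is linear in $[w]_{A_q}$ when $p=1$, and this is optimal for the multiple Hilbert transform. Moreover, every weight $w$ satisfies
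\[
\int|Tf|\,w\lesssim\int\Mx f\cdot Mw.
\]
\end{ltheorem}

Qualitative weighted Hardy space bounds for product singular integrals are known, see for instance \cite{DHLW12}. For $n=1$, the exponent in \eqref{eq:Aq} is the one obtained in \cite{CLR26}. We make no claim of sharpness for $p<1$, and we do not treat operators that contain paraproducts.

Section \ref{sec:1} is devoted to the energy inequality. In Section \ref{sec:2} we derive from it a general domination principle, and we prove Theorems \ref{th:A} and \ref{th:C}. Theorem \ref{th:B} is proved in Section \ref{sec:3} and Theorem \ref{th:D} in Section \ref{sec:4}. Implicit constants may always depend on $d$. We write $|x|$ for the sup norm of a vector or multi-scale index.

\section{Product martingales - a localized energy inequality}\label{sec:1}

For $i=1,\dots,n$, let $(\Omega_i,\mu_i)$ be a measure space with a filtration $\mathcal F^i_0\subseteq\dots\subseteq\mathcal F^i_{K_i}$, and assume that $\mu_i$ is $\sigma$-finite on $\mathcal F_0^i$. No regularity is required. On the product space, let $\E^i_l$ be the conditional expectation with respect to $\mathcal F^i_l$ in the $i$-th variable, and put
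\[
\E_k:=\prod_{i=1}^n\E^i_{k_i}\quad(0\leq k_i\leq K_i),\qquad
\Df_k:=\prod_{i=1}^n(\E^i_{k_i+1}-\E^i_{k_i})\quad(0\leq k_i<K_i).
\]
We may take functions to be real-valued in this section. We begin with one parameter, where we write $du_l=u_{l+1}-u_l$.

\begin{lemma}\label{lem:one}
Let $(u_l)_{l=0}^K$ be an $L^2$-martingale and $(\chi_l)_{l=0}^K$ a bounded nonnegative submartingale. Then
\[
\sum_{l<K}\int\chi_l^2(du_l)^2\leq2\int\chi_K^2u_K^2+4\sum_{l<K}\int_{\{\chi_l>0\}}(u_l+u_{l+1})^2(d\chi_l)^2.
\]
\end{lemma}

\begin{proof}
The martingale property and the inequality $\chi_{l+1}^2-\chi_l^2\geq2\chi_l\,d\chi_l$ give
\begin{align*}
\int\chi_{l+1}^2u_{l+1}^2-\int\chi_l^2u_l^2
&=\int\chi_l^2(du_l)^2+\int u_{l+1}^2(\chi_{l+1}^2-\chi_l^2)\\
&\geq\int\chi_l^2(du_l)^2+2\int u_l^2\chi_l\,d\chi_l+2\int(u_l+u_{l+1})\,du_l\,\chi_l\,d\chi_l.
\end{align*}
The middle term is nonnegative because $\chi$ is a submartingale. The last term is at least
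\[
-\frac12\int\chi_l^2(du_l)^2-2\int_{\{\chi_l>0\}}(u_l+u_{l+1})^2(d\chi_l)^2.
\]
Summing over $l$ proves the lemma.
\end{proof}

\begin{proposition}\label{prop:energy}
Let $g\in L^2$, let $0\leq\phi\leq1$ be integrable, and let $0<\delta<\delta'$. Suppose that
\begin{equation}\label{eq:hyp}
|\E_{k+e}g|\leq\lambda\quad\text{a.e. on }\{\E_k\phi>\delta\}
\end{equation}
for all $k$ and all $e\in\{0,1\}^n$ for which $\E_{k+e}$ is defined. Then
\[
\sum_k\int_{\{\E_k\phi>\delta'\}}|\Df_kg|^2\leq C_n(\delta'-\delta)^{-2n-1}\lambda^2\int\phi.
\]
\end{proposition}

\begin{proof}
We use induction on $n$. For $n=0$ the space is a single point of mass one, and the claim follows from $\ind_{\{\phi>\delta'\}}g^2\leq\lambda^2\phi/\delta'$.

Let $n\geq1$. Write $x=(x_1,x')$ and $k=(l,k')$, with primes referring to the last $n-1$ variables. Put $\gamma=(\delta+\delta')/2$, and let $\Gamma=C_{n-1}(\gamma-\delta)^{-2n+1}$ be the constant for $n-1$ parameters and the thresholds $\delta<\gamma$. Set
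\[
\phi_l=\E^1_l\phi,\qquad a_l=\phi_{l+1}-\phi_l,\qquad g_l=(\E^1_l+\E^1_{l+1})g.
\]
For fixed $k'$ and $x'$, apply Lemma \ref{lem:one} in the variable $x_1$ to
\[
u_l=\E^1_l\Df'_{k'}g,\qquad\chi_l=(\E'_{k'}\phi_l-\gamma)_+.
\]
Here $\chi$ is a convex function of a martingale, $0\leq\chi_l\leq1$, and $|d\chi_l|\leq|\E'_{k'}a_l|$. Also $\chi_l>\gamma-\delta$ on $\{\E_k\phi>\delta'\}$. Integrating in $x'$ and summing over $k'$, we get
\begin{equation}\label{eq:split}
(\gamma-\delta)^2\sum_k\int_{\{\E_k\phi>\delta'\}}|\Df_kg|^2\leq2\,\mathrm I+4\sum_l\mathrm{II}_l,
\end{equation}
where
\[
\mathrm I=\sum_{k'}\int_{\{\E'_{k'}\phi_{K_1}>\gamma\}}|\Df'_{k'}\E^1_{K_1}g|^2,\qquad
\mathrm{II}_l=\sum_{k'}\int_{\{\E'_{k'}\phi_l>\gamma\}}|\Df'_{k'}g_l|^2\,|\E'_{k'}a_l|^2.
\]
For a.e.\ $x_1$, the pair $(\E^1_{K_1}g,\phi_{K_1})$ satisfies \eqref{eq:hyp} in the variables $x'$. Hence $\mathrm I\leq\Gamma\lambda^2\int\phi$.

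To estimate $\mathrm{II}_l$, fix $x_1$ and, for $t>0$, let $U_t=\{x':\sup_{k'}|\E'_{k'}a_l|>t\}$. The set $\{|\E'_{k'}a_l|>t\}$ is $\mathcal F'_{k'}$-measurable and contained in $U_t$. On this set we therefore have $\E'_{k'}\phi_l=\E'_{k'}(\phi_l\ind_{U_t})$. Since $\phi_l\ind_{U_t}\leq\phi_l$, the pair $(g_l,\phi_l\ind_{U_t})$ satisfies \eqref{eq:hyp} in $x'$ with the bound $2\lambda$. The induction hypothesis gives
\[
\sum_{k'}\int_{\{\E'_{k'}\phi_l>\gamma,\ |\E'_{k'}a_l|>t\}}|\Df'_{k'}g_l|^2\,d\mu'\leq4\Gamma\lambda^2\mu'(U_t).
\]
Multiply by $2t$, and integrate in $t$ and then in $x_1$. Doob's inequality in each of the last $n-1$ variables yields $\mathrm{II}_l\leq4^n\Gamma\lambda^2\|a_l\|_2^2$. Finally, $\sum_l\|a_l\|_2^2\leq\|\phi\|_2^2\leq\int\phi$, and \eqref{eq:split} closes the induction.
\end{proof}

\section{Rectangles - a domination principle and dyadic harmonic analysis}\label{sec:2}

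\subsection{The domination principle}
We use the following two properties of percentiles:
\begin{equation}\label{eq:per}
\per^r_R(u)>t\iff|R\cap\{u>t\}|>r|R|,\qquad\quad|R\cap\{u\geq\per_R^r(u)\}|\geq r|R|.
\end{equation}
We also use the bound $|\{M\ind_E\geq t\}|\lesssim t^{-2}|E|$, which follows from the $L^2$-boundedness of $M$.

\begin{theorem}\label{th:principle}
Let $X\subseteq\R^d$ be bounded and measurable, $h\in L^1(X)$, and let $u\geq0$ be measurable and finite a.e. Let $\Rr$ and $\Qq$ be finite families of rectangles, $\eps,r\in(0,1)$ and $\Lambda>0$. Suppose there are numbers $\alpha_R\geq0$ and, for each bounded $g$ vanishing outside $X$, numbers $\beta_R\geq0$, such that
\begin{equation}\label{eq:H0}
\Big|\int hg\Big|\leq\sum_{R\in\Rr}\alpha_R\beta_R|R|
\end{equation}
and such that every set $F$ of finite measure satisfies
\begin{align}
\sum_{R\in\Rr:\ \av{\ind_F}_R\geq1-\eps}\alpha_R^2|R|&\leq\Lambda|F|\,\sup_Fu^2,\label{eq:H1}\\
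\sum_{R\in\Rr:\ \av{\ind_F}_R\geq\eps/4}\beta_R^2|R|&\leq\Lambda|F|\max\big\{\av{|g|}_Q^2:\ Q\in\Qq,\ \av{\ind_F}_Q>r\big\}.\label{eq:H2}
\end{align}
Here an empty maximum is zero. Then for each $\eta\in(0,1)$ there is an averaged $\eta$-sparse operator, formed with subfamilies of $\Qq$, such that $|h|\lesssim_{\eps,\eta}\Lambda\,\Cc^ru$ a.e.\ on $X$.
\end{theorem}

\begin{proof}
Fix $g$, and define
\[
t_Q:=\per^r_Q(u)\av{|g|}_Q,\qquad N:=\max_{Q\in\Qq}t_Q\ind_Q.
\]

\emph{Step 1: we have $\sum_R\alpha_R\beta_R|R|\lesssim_\eps\Lambda\int N$.} We sort the rectangles by the level sets that they meet, as in \cite{CF80,MPTT04}. For integers $a\leq b$ and $l$, let $\Rr_{a,b,l}$ consist of the $R\in\Rr$ with
\[
2^a<\per_R^{\eps}(u)\leq2^{a+1},\qquad2^b<\per_R^{\eps/2}(u)\leq2^{b+1},\qquad2^l<\per_R^{\eps/4}(N)\leq2^{l+1}.
\]
Let $U=U_{a,b,l}$ be the union of these rectangles.

The set $F=U\cap\{u\leq2^{a+1}\}$ has density at least $1-\eps$ in each $R\in\Rr_{a,b,l}$. By \eqref{eq:H1},
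\[
\sum_{R\in\Rr_{a,b,l}}\alpha_R^2|R|\leq\Lambda\,4^{a+1}|U|.
\]
The set $F'=U\cap\{u>2^b\}\cap\{N\leq2^{l+1}\}$ has density at least $\eps/2-\eps/4$ in each such $R$. Suppose that $Q\in\Qq$ and $\av{\ind_{F'}}_Q>r$. Then $\per^r_Q(u)>2^b$ by \eqref{eq:per}, and $t_Q\leq2^{l+1}$ because $Q$ meets $F'$. Hence $\av{|g|}_Q\leq2^{l+1-b}$, and \eqref{eq:H2} gives
\[
\sum_{R\in\Rr_{a,b,l}}\beta_R^2|R|\leq\Lambda\,4^{l+1-b}|U|.
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:class}
\sum_{R\in\Rr_{a,b,l}}\alpha_R\beta_R|R|\leq4\Lambda\,2^l\,2^{-(b-a)}|U_{a,b,l}|.
\end{equation}
The rectangles that belong to no class contribute nothing. Indeed, if $\per_R^\eps(u)=0$, then $\alpha_R=0$ by \eqref{eq:H1} with $F=R\cap\{u=0\}$. If $\per^\eps_R(u)>0$ and $\per_R^{\eps/4}(N)=0$, then $\beta_R=0$ by \eqref{eq:H2} with $F=R\cap\{u>2^b\}\cap\{N=0\}$.

It remains to sum \eqref{eq:class}. Each $R\in\Rr_{a,b,l}$ lies in $V_l:=\{M\ind_{\{N>2^l\}}>\eps/4\}$, and the set $\{2^a<u\leq2^{b+1}\}$ has density at least $\eps/2$ in $R$. Therefore
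\[
|U_{a,b,l}|\lesssim_\eps|V_l\cap\{2^a<u\leq2^{b+1}\}|.
\]
For fixed $j=b-a$, these level sets of $u$ overlap at most $j+1$ times. Consequently,
\[
\sum_R\alpha_R\beta_R|R|\lesssim_\eps\Lambda\sum_{j\geq0}(j+1)2^{-j}\sum_{l\in\Z}2^l|V_l|\lesssim_\eps\Lambda\int N.
\]

\emph{Step 2: selection of a sparse family.} We use the procedure of \cite{CF75}, in the same way as \cite{CLR26}. List $\Qq$ in decreasing order of $t_Q$. Select a rectangle $Q$ if those already selected cover at most $(1-\eta)|Q|$ of it. The selected family $\Ss$ is $\eta$-sparse. If $G_t$ denotes the union of the $Q\in\Ss$ with $t_Q>t$, then $\{N>t\}\subseteq\{M\ind_{G_t}\geq1-\eta\}$. Integrating in $t$ gives $\int N\lesssim_\eta\sum_{Q\in\Ss}t_Q|Q|$. Together with \eqref{eq:H0} and Step 1, this shows that
\begin{equation}\label{eq:form}
\Big|\int hg\Big|\leq C\Lambda\int|g|\sum_{Q\in\Ss}\per^r_Q(u)\ind_Q,\qquad C=C(d,\eps,\eta).
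\end{equation}

\emph{Step 3: separation.} Let $\mathcal K$ be the set of real $v\in L^1(X)$ such that $v\leq C\Lambda\,\Cc^ru$ a.e.\ on $X$ for some averaged $\eta$-sparse operator formed with subfamilies of $\Qq$. Since $\Qq$ is finite, $\mathcal K$ is the sum of a compact convex set and the cone of nonpositive functions. It is therefore closed and convex. If $|h|\notin\mathcal K$, the Hahn--Banach theorem provides a real $g\in L^\infty(X)$ with
\[
\int|h|g>\sup_{v\in\mathcal K}\int vg.
\]
The supremum is finite, which forces $g\geq0$. This contradicts \eqref{eq:form} for the function $g\,\overline{\operatorname{sgn}h}$.
\end{proof}

\subsection{Martingale transforms and Haar shifts}
For $k\in\Z^n$, let $\D_k$ be the family of dyadic rectangles whose $i$-th factor has side length $2^{-k_i}$, and let $\E_k=\prod_i\E^i_{k_i}$ be the corresponding averaging operator. For an integer $J\geq1$, put
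\[
\Df_{k,J}:=\prod_{i=1}^n(\E^i_{k_i+J}-\E^i_{k_i}).
\]
A \emph{cancellative Haar shift of complexity at most $J$} is an operator $T=\sum_{R\in\Rr}T_R$, with $\Rr\subseteq\D$, such that
\[
\Big|\int T_Rf\cdot g\Big|\leq\|\Df_{k,J}f\|_{L^2(R)}\|\Df_{k,J}g\|_{L^2(R)},\qquad R\in\Rr\cap\D_k.
\]
This covers the usual cancellative shifts, with the usual normalization, when $J$ exceeds their complexity parameters. Martingale transforms are the operators with $T_R=\sigma_R\ind_R\Df_{k,1}$ and $|\sigma_R|\leq1$, and they have $J=1$.

\begin{proof}[Proof of Theorem \ref{th:A}]
The family $\Rr$ is finite, and $h=Tf$ vanishes outside $X=\bigcup_{R\in\Rr}R$. Choose $K$ so that all generations occurring in $\Rr$ satisfy $|k|\leq K$. Let $\Qq$ consist of the rectangles that meet $X$ and belong to some $\D_k$ with $|k|\leq K+J$. Put $u=\Mx_\D f$, $\eps=2^{-dJ-1}$ and $r=\eps/8$. For $R\in\Rr\cap\D_k$, let
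\[
\alpha_R^2=\av{|\Df_{k,J}f|^2}_R,\qquad\beta_R^2=\av{|\Df_{k,J}g|^2}_R.
\]
Then \eqref{eq:H0} holds. Split the generations $|k|\leq K+J$ into $J^n$ classes modulo $J$. Each class defines a product filtration whose differences are the $\Df_{k,J}$, and we apply Proposition \ref{prop:energy} to it with $\phi=\ind_F$.

For \eqref{eq:H1}, take $\delta=1-2\eps$ and $\delta'=1-\frac32\eps$. If $R\in\D_k$ and $\av{\ind_F}_R>\delta$, then $|R\setminus F|<2^{-dJ}|R|$. Hence every subrectangle of $R$ in $\D_{k+Je}$, $e\in\{0,1\}^n$, meets $F$. It follows that $|\E_{k+Je}f|\leq\sup_Fu$ on $R$, which is \eqref{eq:hyp}.

For \eqref{eq:H2}, take $\delta=r$ and $\delta'=\frac32r$, and note that $|\E_{k+Je}g|\leq2^{dJ}\av{|g|}_R$ on $R\in\D_k$.

Both conditions hold with $\Lambda=\Lambda(d,J)$, so Theorem \ref{th:principle} applies.
\end{proof}

\begin{remark}
For $J=1$, condition \eqref{eq:H1} also holds, trivially, when $u$ is the square function $Sf=(\sum_{R\in\D}\alpha_R^2\ind_R)^{1/2}$. Taking $T$ to be the identity, every finite Haar sum satisfies $|f|\lesssim\Cc^r(Sf)$ for some averaged sparse operator.
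\end{remark}

\subsection{Failure of domination by localized maximal functions}
In this subsection $n=2$ and $d_1=d_2=1$. We need Carleson's family of rectangles \cite{Car74}. We recall its construction in the form given by Tao \cite{Tao}, since we use that the rectangles have equal area.

\begin{lemma}\label{lem:quilt}
For every $\sigma_0>0$ there is a finite family $\Rr$ of dyadic rectangles in $[0,1)^2$, all of the same area, such that
\[
\sum_{R\in\Rr}|R|=1,\qquad\sum_{R\in\Rr,\,R\subseteq Q}|R|\leq|Q|\quad(Q\in\D),\qquad\Big|\bigcup_{R\in\Rr}R\Big|<\sigma_0.
\]
\end{lemma}

\begin{proof}
Start with the unit square. Suppose that $\Rr$ has the first two properties, that its members have area $2^{-m}$, and that its union has measure $\sigma$. Let $\Rr_1$ consist of the images of its members under the maps
\[
(x,y)\mapsto(2^{-m}(j+x/2),\,y),\qquad0\leq j<2^m.
\]
Define $\Rr_2$ in the same way, with the roles of $x$ and $y$ exchanged. All new rectangles have the same area, and each of the two families has total area $\frac12$.

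Let $Q\subseteq[0,1)^2$ be dyadic. If both sides of $Q$ are at least $2^{-m}$, each family contributes at most $\frac12|Q|$ to the packing sum. If the width of $Q$ is smaller than $2^{-m}$, then $Q$ contains no member of $\Rr_2$, and it contains members of at most one of the copies that form $\Rr_1$. The packing condition for that copy then applies. The case of small height is symmetric.

The union of $\Rr_1$ depends on the first $m$ binary digits of $y$ and on the digits of $x$ after the $m$-th. The union of $\Rr_2$ depends on the remaining digits. These two sets are thus independent, and each has measure $\sigma/2$. Hence the union of $\Rr_1\cup\Rr_2$ has measure $\sigma-\sigma^2/4$. Iteration makes it as small as we wish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:C}]
Take $\Rr$ as in Lemma \ref{lem:quilt}, with common area $2^{-m}$ and union $\Omega$. Let $h_R$ be the Haar function of $R$, normalized in $L^\infty$. We use Riesz products like those in \cite{Tem95}:
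\[
\zeta_i=\sum_{R\in\Rr\cap\D_{(i,m-i)}}h_R,\qquad F_\pm=\prod_{i=0}^m(1\pm\zeta_i),\qquad f=F_+\ind_\Omega,\qquad g=F_-\ind_\Omega.
\]
Each $\zeta_i$ takes values in $\{0,1,-1\}$. It is a martingale difference at time $i$ in the first variable, and at time $m-i$ in the second. Averaging in one variable after the other gives
\begin{equation}\label{eq:riesz}
\E_{(a,b)}F_\pm=\prod_{m-b<i<a}(1\pm\zeta_i),\qquad(a,b)\in\Z^2.
\end{equation}
In particular $\Df_{(i,m-i),1}F_\pm=\pm\zeta_i$. Let $T$ be the orthogonal projection onto the span of $\{h_R:R\in\Rr\}$. Then $Tf=\sum_{R\in\Rr}h_R=-Tg$, so $\langle Tf,g\rangle=-1$.

Write $c_Q(f)=\per^r_Q(\Mx_Qf)$. We claim that
\begin{equation}\label{eq:claim}
c_Q(f)\,c_Q(g)\lesssim_r\av{\ind_\Omega}_Q^{3/2},\qquad Q\in\D.
\end{equation}
Given this, every $\eta$-sparse $\Ss\subseteq\D$ satisfies
\[
\sum_{Q\in\Ss}c_Q(f)c_Q(g)|Q|\lesssim_r\frac1\eta\int(M\ind_\Omega)^{3/2}\lesssim\frac{\sigma_0}\eta,
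\]
and the theorem follows by taking $\sigma_0$ small.

Suppose first that $\av{\ind_\Omega}_Q\leq r/2$. Outside $\Omega$ all the $\zeta_i$ vanish. By \eqref{eq:riesz}, $\av{F_\pm}_{Q'}=1$ for every dyadic $Q'$ that is not contained in $\Omega$. Since $f=F_+-\ind_{\Omega^c}$, we get $\Mx_Qf=\Mx_Q\ind_\Omega$ outside $\Omega$. By Chebyshev's inequality and the boundedness of $M$ on $L^{4/3}$,
\[
c_Q(f)\leq\per_Q^{r/2}(\Mx_Q\ind_\Omega)\lesssim_r\av{\ind_\Omega}_Q^{3/4}.
\]
The same holds for $g$, so \eqref{eq:claim} is true in this case.

It now suffices to prove that $c_Q(f)c_Q(g)\lesssim_r1$ for every $Q\in\D_{(a,b)}$. The functions $\zeta_i$ with $m-b<i<a$ are constant on $Q$. If one of them is not zero there, then $f$ or $g$ vanishes on $Q$ and we are done. Otherwise, for $a'\geq a$ and $b'\geq b$, formula \eqref{eq:riesz} shows that on $Q$
\[
\E_{(a',b')}f\leq\prod_{\max(a,\,m-b+1)\leq i<a'}(1+\zeta_i)\ \cdot\prod_{m-b'<i\leq\min(a-1,\,m-b)}(1+\zeta_i)\ \cdot\ 2^{N_Q},
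\]
where $N_Q=\sum_{R\in\Rr,\,R\subseteq Q}\ind_R$ accounts for the indices $a\leq i\leq m-b$. The first product is a nonnegative martingale in $a'$ that starts at $1$. The second is a martingale of the same kind in $b'$. Moreover $\av{N_Q}_Q\leq1$. By Doob's weak-type inequality and Chebyshev's inequality, $\Mx_Qf\leq t^22^t$ outside a subset of $Q$ of measure at most $3|Q|/t$. Taking $t=3/r$ gives $c_Q(f)\lesssim_r1$, and $g$ is treated in the same way.
\end{proof}

\section{Product singular integrals - Euclidean harmonic analysis}\label{sec:3}

For $k\in\Z^n$, write $2^kx=(2^{k_1}x_1,\dots,2^{k_n}x_n)$ and $\varphi_k(x)=2^{k_1d_1+\dots+k_nd_n}\varphi(2^kx)$. The coordinatewise minimum of $k$ and $l$ is $k\wedge l$, and an integer added to $k$ is added to each coordinate. Fix $\varrho\in C_c^\infty((\frac12,2))$ with $\sum_{l\in\Z}\varrho(2^{-l}t)=1$ for $t>0$. Let $\Delta_k$ be the Fourier multiplier with symbol $\prod_i\varrho(2^{-k_i}\|\xi_i\|)$, where $\|\cdot\|$ is the Euclidean norm.

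\begin{definition}\label{def:T}
Let $A>d$ be an integer and $\omega(x)=(1+|x|)^{-A}$. A bounded linear operator $T$ on $L^2(\R^d)$ is a \emph{product singular integral of order $A$} if each $\Delta_kT\Delta_l$ has a kernel satisfying
\[
|K_{k,l}(x,y)|\leq C_T\,2^{-A|k-l|}\,\omega_{k\wedge l}(x-y).
\]
\end{definition}

This is the standard almost orthogonality estimate for cancellative operators, and it does not require translation invariance. Suppose that $T$ is a Fourier multiplier with
\[
|\partial^{\alpha_1}_{\xi_1}\cdots\partial^{\alpha_n}_{\xi_n}m(\xi)|\lesssim\prod_i\|\xi_i\|^{-\operatorname{ord}\alpha_i}
\]
for all derivatives of total order at most $A$. Then $K_{k,l}=0$ unless $|k-l|\leq1$, and integration by parts shows that $T$ has order $A$. In particular, the multiple Hilbert transform has every order.

\subsection{Spline averages as martingales}
Fix an even integer $L\geq2$. Let $B$ be the $L$-fold convolution of the uniform probability density on $[-1,1]^d$. It is a tensor product of even $C^{L-2}$ functions, $0\leq B\leq1$, and $B\gtrsim_L1$ on $[-1,1]^d$. The function $B_k$ is supported in $W_k:=2^{-k}[-L,L]^d$.

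Let $j=(j_1,\dots,j_n)$ be a choice of one coordinate direction $\mathbf e_{j_i}$ in each factor $\R^{d_i}$. With $\tau_v\varphi=\varphi(\cdot+v)$, define
\[
\psi^j:=\prod_{i=1}^n(\tau_{2\mathbf e_{j_i}}-\mathrm{Id})B,\qquad|\psi_k*f|^2:=\sum_j|\psi^j_k*f|^2.
\]

\begin{lemma}\label{lem:spline}
Let $f\in L^2(\R^d)$, $|F|<\infty$, $\delta\in(0,1)$, and let $J,K\geq1$ be integers. Suppose that $|B_{k+Je}*f(x')|\leq\lambda$ whenever
\[
|k|\leq K+J,\qquad e\in\{0,1\}^n,\qquad B_k*\ind_F(x)>\delta,\qquad x'+W_{k+Je}\subseteq x+W_k.
\]
Then
\[
\sum_{|k|\leq K}\int_{\{B_k*\ind_F>2\delta\}}|\psi_{k+J}*f|^2\lesssim J^n2^{dLJ}\delta^{-2n-1}\lambda^2|F|.
\]
\end{lemma}

\begin{proof}
In the $i$-th factor, consider the walk
\[
Z^i_l=z+\sum_{-K<m\leq l}2^{-m}Y^i_m,\qquad l\geq-K.
\]
Here $z\in\R^{d_i}$ is distributed according to Lebesgue measure, and the coordinates of the steps $Y^i_m$ are independent sums of $L$ random signs. Let $\mathcal F^i_l$ be generated by $z$ and the steps up to time $l$. On the product of these $n$ spaces, put $Z_k=(Z^1_{k_1},\dots,Z^n_{k_n})$, and let $Z_\infty$ be the limit. Each $Z_k$ is distributed according to Lebesgue measure. The increment $Z_\infty-Z_k$ is independent of the past and has density $B_k$. Therefore
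\[
\E_k[f(Z_\infty)]=B_k*f(Z_k).
\]
Moreover, $Z_{k+Je}+W_{k+Je}\subseteq Z_k+W_k$.

Apply Proposition \ref{prop:energy} to $f(Z_\infty)$ and $\phi=\ind_F(Z_\infty)$, along each of the $J^n$ classes of times modulo $J$. With $\Df_{k,J}=\prod_i(\E^i_{k_i+J}-\E^i_{k_i})$, we obtain
\begin{equation}\label{eq:walk}
\sum_{|k|\leq K}\int_{\{B_k*\ind_F(Z_k)>2\delta\}}|\Df_{k,J}[f(Z_\infty)]|^2\lesssim J^n\delta^{-2n-1}\lambda^2|F|.
\end{equation}

The function $\Df_{k,J}[f(Z_\infty)]$ depends on $Z_k$ and on the next $J$ steps in each factor. Fix $j$. Consider the $2^n$ outcomes in which, in each factor, the first $J-1$ of these steps vanish and the last one is $0$ or $2\mathbf e_{j_i}$. Since $L$ is even, each outcome has probability at least $2^{-dLJ}$. Form the alternating sum of the values of $\Df_{k,J}[f(Z_\infty)]$ over these outcomes. Every term that contains some $\E^i_{k_i}$ cancels, because it does not depend on the steps in the $i$-th factor. What remains is $\psi^j_{k+J}*f(Z_k)$. Hence
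\[
|\psi_{k+J}*f(Z_k)|^2\lesssim2^{dLJ}\,\E_k|\Df_{k,J}[f(Z_\infty)]|^2,
\]
and the lemma follows from \eqref{eq:walk}.
\end{proof}

\subsection{Domination of product singular integrals}
From now on $L$ is the smallest even integer with $L\geq s+2$. We write $\widetilde B$, $\widetilde W_k$ and $\widetilde\psi$ for the objects that correspond to the value $2$ of this parameter. Put $T_Kf=\sum_{|k|\leq K}\Delta_kTf$, which converges to $Tf$ in $L^2$ as $K\to\infty$.

\begin{proposition}\label{prop:TK}
Under the assumptions of Theorem \ref{th:B}, let $f\in L^2(\R^d)$, $K\geq1$, and let $X$ be a bounded measurable set. There is an averaged $\eta$-sparse operator such that $|T_Kf|\lesssim\Cc^r(\Mx^sf)$ a.e.\ on $X$. The implicit constant is independent of $f$, $K$ and $X$, and $r$ depends only on $d$.
\end{proposition}

\begin{proof}
We verify the hypotheses of Theorem \ref{th:principle} with $h=T_Kf$, $u=\Mx^sf$ and $\eps=\frac12$.

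\emph{The bilinear bound \eqref{eq:H0}.} With $\widehat f(\xi)=\int f(x)e^{-ix\cdot\xi}\,dx$, we have
\[
\sum_j|\widehat{\psi^j}(\xi)|^2=\widehat B(\xi)^2\prod_{i=1}^n\sum_{j_i}4\sin^2\xi_{i,j_i}.
\]
This is smooth and positive where $0<\|\xi_i\|<\pi$ for all $i$. Hence there are Schwartz functions $\Theta^j$ such that $\sum_j\widehat{\Theta^j}\,\widehat{\psi^j}=1$ where $\frac12\leq\|\xi_i\|\leq2$ for all $i$. There are similar functions $\widetilde\Theta^j$ for $\widetilde\psi$. Note that $\omega_m*|\Theta_l|\lesssim\omega_m$ whenever $\Theta$ is Schwartz and $m\leq l$ coordinatewise. Writing $f=\sum_l\Delta_l\sum_j\Theta_l^j*\psi^j_l*f$ and using Definition \ref{def:T}, we obtain
\begin{equation}\label{eq:hk}
|\Delta_kTf|\lesssim H_k:=\sum_{l\in\Z^n}2^{-A|k-l|}\,\omega_{k\wedge l}*|\psi_l*f|.
\end{equation}
In the integral of $\Delta_kTf\cdot g$ we may replace $g$ by $\sum_j\widetilde\Theta^j_k*\widetilde\psi^j_k*g$. Moving the convolution with $\widetilde\Theta^j_k$ to the other factor gives
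\[
\Big|\int\Delta_kTf\cdot g\Big|\lesssim\int H_k\,|\widetilde\psi_k*g|.
\]
So \eqref{eq:H0} holds, up to a constant, with
\[
\alpha_R^2=\av{H_k^2}_R,\qquad\beta_R^2=\av{|\widetilde\psi_k*g|^2}_R,\qquad R\in\D_k,\quad|k|\leq K.
\]
Since $\widetilde\psi$ has compact support, we may take $\Rr$ to be a finite family of such rectangles that does not depend on $g$. Let $\Qq$ consist of the rectangles $5R$ that meet $X$, where $R\in\D_k$ and $|k|\leq K+2$.

\emph{Condition \eqref{eq:H2}.} Let $R\in\D_k$ and $\av{\ind_F}_R\geq\frac18$. For $x\in R$ we have $R\subseteq x+2^{-(k-1)}[-1,1]^d$. Hence $\widetilde B_{k-1}*\ind_F(x)>2\delta$ for some $\delta=\delta(d)\in(0,1)$. We apply Lemma \ref{lem:spline} to $g$, with $\widetilde B$, $J=1$, and $K+1$ in place of $K$.

To check its hypothesis, suppose that $\widetilde B_l*\ind_F(x)>\delta$ with $|l|\leq K+2$, and let $x\in R'\in\D_l$. Then $x+\widetilde W_l\subseteq5R'$ up to a null set, so
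\[
\av{\ind_F}_{5R'}>r:=5^{-d}\delta.
\]
Also, $|\widetilde B_{l+e}*g(x')|\leq10^d\av{|g|}_{5R'}$ whenever $x'+\widetilde W_{l+e}\subseteq x+\widetilde W_l$. The lemma now gives \eqref{eq:H2}.

\emph{Condition \eqref{eq:H1}.} Suppose that $B_k*\ind_F(x)>0$ and $x'+W_{k+Je}\subseteq x+W_k$. Then $F$ meets the rectangle $Q=x+W_k$. Moreover, $B_{k+Je}(x'-\cdot)$ equals $C2^{J(d+ns)}|Q|^{-1}$ times an element of $\mathcal F_s(Q)$, with $C=C(d,s)$. The hypothesis of Lemma \ref{lem:spline} thus holds for $f$ with $\lambda=C2^{J(d+ns)}\sup_Fu$, for all $\delta$ and $K$. Use the lemma with $3J$ in place of $J$, and let its parameter $K$ tend to infinity. For any fixed $c\in(0,1)$, we find $C_1=C_1(d,s)$ such that
\begin{equation}\label{eq:lag}
\sum_{l\in\Z^n}\int_{G_{l,J}}|\psi_l*f|^2\lesssim_{s,c}2^{C_1J}|F|\sup_Fu^2,\qquad G_{l,J}:=\{B_{l-3J}*\ind_F>c\,2^{-4dJ}\}.
\end{equation}

Let $V_k$ be the union of the $R\in\Rr\cap\D_k$ with $\av{\ind_F}_R\geq\frac12$. By the Cauchy--Schwarz inequality in \eqref{eq:hk}, the left side of \eqref{eq:H1} is
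\[
\sum_k\int_{V_k}H_k^2\lesssim\sum_l\int|\psi_l*f(y)|^2\sum_k2^{-A|k-l|}\int_{V_k}\omega_{k\wedge l}(x-y)\,dx\,dy.
\]
Fix $l$, $y$, and a $k$ with $V_k\neq\varnothing$. Let $J\geq1$ be the least integer such that $|k-l|\leq J$ and $|2^{k\wedge l}(x-y)|\leq2^J$ for some $x\in V_k$. By minimality,
\[
2^{-A|k-l|}\int_{V_k}\omega_{k\wedge l}(x-y)\,dx\lesssim2^{-(A-d)J}.
\]
Let $R\in\D_k$ be the rectangle that contains this point $x$. Every $z\in R$ satisfies $|2^{k\wedge l}(z-y)|\leq2^J+1\leq2^{2J}$. As $k\wedge l\geq l-J$, this implies $R\subseteq y+2^{-(l-3J)}[-1,1]^d$. Since $k\leq l+J$ and $|F\cap R|\geq\frac12|R|$, we conclude that $y\in G_{l,J}$, provided that $c=c(d,s)$ is small enough.

At most $(2J+1)^n$ values of $k$ give the same $J$. By \eqref{eq:lag},
\[
\sum_k\int_{V_k}H_k^2\lesssim\sum_{J\geq1}J^n2^{-(A-d)J}2^{C_1J}\,|F|\sup_Fu^2.
\]
The series converges when $A>d+C_1$. This proves \eqref{eq:H1} and determines $A(d,s)$.
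\end{proof}

\begin{proof}[Proof of Theorem \ref{th:B}]
For (ii), choose $K$ with $|\langle Tf,g\rangle|\leq2|\langle T_Kf,g\rangle|$. Apply Proposition \ref{prop:TK} on the support of $g$ and integrate against $|g|$. Among the finitely many sparse families that appear, keep the one with the largest contribution.

For (i), we may assume that $f\neq0$. Since $|\widehat{\psi^j}(\xi)|\lesssim\prod_i\min(|\xi_i|,|\xi_i|^{-1})$, estimate \eqref{eq:hk} gives
\[
\sum_k\|\Delta_kTf\|_\infty\lesssim\sum_l\|\psi_l*f\|_\infty\lesssim\|\widehat f\,\|_1.
\]
Thus $T_Kf\to Tf$ uniformly. On the other hand, $\Mx^sf$ is bounded below by a positive number on $R_0$. Hence $|Tf|\leq|T_Kf|+\per^r_{R_0}(\Mx^sf)$ for large $K$. Apply Proposition \ref{prop:TK} with $X=R_0$, and add the family $\{R_0\}$ to the convex combination with weight $\frac12$.
\end{proof}

\section{Weighted norm estimates}\label{sec:4}

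If $w\in A_q$ and $G$ is a subset of a rectangle $R$, H\"older's inequality gives
\begin{equation}\label{eq:dens}
w(R)\leq[w]_{A_q}\Big(\frac{|R|}{|G|}\Big)^qw(G).
\end{equation}
The case $p=1$ of the next result follows the one-parameter argument in \cite{CLR26}. That argument uses only the disjoint sets $E_R$, and for this reason the number of parameters plays no role in it.

\begin{proposition}\label{prop:w}
Let $\Cc^r$ be an averaged $(1-\frac r2)$-sparse operator, and let $u\geq0$. For every weight $w$ we have $\int(\Cc^ru)\,w\leq\frac2r\int u\,Mw$. If $w\in A_q$ and $0<p\leq1$, then
\[
\|\Cc^ru\|_{L^p(w)}\lesssim_{p,q,r}[w]_{A_q}^{1+n(\frac1p-1)}\|u\|_{L^p(w)}.
\]
\end{proposition}

\begin{proof}
Consider one of the sparse families $\Ss$, and put $G_R=E_R\cap\{u\geq\per^r_R(u)\}$ for $R\in\Ss$. These sets are pairwise disjoint, and $|G_R|\geq\frac r2|R|$ by \eqref{eq:per}. Therefore
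\[
\per^r_R(u)\,w(R)\leq\frac2r\int_{G_R}u\,Mw,\qquad\per^r_R(u)\,w(R)\leq\Big(\frac2r\Big)^q[w]_{A_q}\int_{G_R}u\,w,
\]
where the second bound uses \eqref{eq:dens}. Summing over $R$ and averaging over the families proves the first claim and the case $p=1$ of the second.

For $p<1$, we first note that
\begin{equation}\label{eq:halo}
w(\{M\ind_E>r\})\lesssim_{q,r}[w]_{A_q}^n\,w(E).
\end{equation}
Indeed, let $M_i$ be the maximal operator in the $i$-th variable. Put $E_0=E$ and $E_i=\{M_i\ind_{E_{i-1}}>r/n\}$. By induction, $M_i\cdots M_1\ind_E\leq\ind_{E_i}+ir/n$, so $\{M\ind_E>r\}\subseteq E_n$. Almost every slice of $w$ is an $A_q$ weight with characteristic at most $[w]_{A_q}$. The one-parameter weak-type inequality then gives $w(E_i)\lesssim_{q,r}[w]_{A_q}w(E_{i-1})$, and \eqref{eq:halo} follows.

Let $\Omega_l=\{u>2^l\}$. By \eqref{eq:per}, $\Cc^ru\leq\sum_{l\in\Z}2^l\,\Cc^r\ind_{\Omega_l}$, and $\Cc^r\ind_{\Omega_l}$ vanishes outside $\{M\ind_{\Omega_l}>r\}$. H\"older's inequality, the case $p=1$ and \eqref{eq:halo} yield
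\begin{align*}
\int(\Cc^ru)^pw&\leq\sum_l2^{lp}\Big(\int(\Cc^r\ind_{\Omega_l})\,w\Big)^pw(\{M\ind_{\Omega_l}>r\})^{1-p}\\
&\lesssim[w]_{A_q}^{p+n(1-p)}\sum_l2^{lp}\,w(\Omega_l).
\end{align*}
The last sum is comparable to $\int u^pw$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:D}]
Take $\eta=1-\frac r2$, which is possible because $r$ does not depend on $\eta$. In the dyadic case, both estimates follow from Theorem \ref{th:A} and Proposition \ref{prop:w}. In the Euclidean case, Propositions \ref{prop:TK} and \ref{prop:w} give them for $\ind_XT_Kf$, uniformly in $K$ and $X$. We let $X$ increase to $\R^d$, and then use Fatou's lemma along a subsequence for which $T_Kf\to Tf$ a.e.

For sharpness, we tensorize an example of the type used in \cite{CLR26}. Let $T$ be the $n$-fold Hilbert transform on $\R^n$, and take
\[
f=f_0\otimes\dots\otimes f_0,\qquad f_0=\ind_{(0,1)}-\ind_{(1,2)},\qquad w(x)=|x_1|^{t-1},\quad0<t<\tfrac12.
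\]
Then $[w]_{A_q}\approx_qt^{-1}$. Since $f_0$ has mean zero, $\Mx^sf(x)\lesssim\prod_i(1+|x_i|)^{-2}$, and so $\|\Mx^sf\|_{L^1(w)}\lesssim t^{-1}$. The Hilbert transform of $f_0$ has size $\log(1/|x|)$ near the origin, and so $\|Tf\|_{L^1(w)}\gtrsim t^{-2}$. Letting $t\to0$ shows that the linear dependence cannot be improved.
\end{proof}

\begin{remark}
By the $A_\infty$ extrapolation theorem of \cite{CMP04} for the basis of rectangles, the case $p=1$ of Theorem \ref{th:D} also gives $\|Tf\|_{L^p(w)}\lesssim_{p,w}\|\Mx f\|_{L^p(w)}$ for all $1<p<\infty$ and $w\in\bigcup_qA_q$. It would be interesting to find the sharp dependence on $[w]_{A_q}$ for $p\neq1$.
\end{remark}

\end{document}
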